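\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{comments}[theorem]{Comments}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{assumptions*}{Assumptions}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\D}[1]{\mathbb{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\mathrm{O}}
\newcommand{\mm}{m^{\mathrm{mod}}}
\newcommand{\md}{m^{\mathrm{dif}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
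\title[NLS with step-like background: uniform asymptotics]{The focusing NLS equation with step-like oscillating background: uniform asymptotics across a transition zone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the focusing nonlinear Schr\"odinger equation with two different plane wave backgrounds, two genus $3$ sectors can meet along a ray $x=\xi_0t$ on which two branch points merge. Boutet de Monvel, Lenells, and Shepelsky found the long-time asymptotics in a zone that shrinks onto this ray, provided that a spectral exponent satisfies $|\Im\tilde\nu_0|<1/2$. We prove one two-term formula, with error $\ord(t^{-1})$, which is uniform in a full sector $|x/t-\xi_0|\le\delta$. It holds for every value of $\tilde\nu_0$, and solitons are allowed. Near the ray it describes a train of logarithmically spaced breathers on an elliptic wave. The proof combines a quantized $g$-function with a parametrix made of parabolic cylinder functions whose order may be as large as a multiple of $t$.
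\end{abstract}
\maketitle

\section{Introduction}

This paper concerns solutions of the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii q_t+q_{xx}+2|q|^2q=0,\qquad x\in\D R,\quad t\ge0,
\end{equation}
which, as $x\to(-1)^j\infty$, behave like the plane waves
\[
q_{0j}=A_j\e^{\ii\phi_j}\e^{-2\ii B_jx+2\ii(A_j^2-2B_j^2)t},\qquad A_j>0,\quad j=1,2.
\]
We study the limit $t\to+\infty$ in the shock case $B_1<B_2$.

The steepest descent method for Riemann--Hilbert (RH) problems \cite{DZ93,DVZ97} splits the half-plane into sectors, each with its own Riemann surface depending on $\xi=x/t$. Buckingham and Venakides \cite{BV07} treated one range of the parameters. Boutet de Monvel, Lenells, and Shepelsky found further scenarios \cite{BLS21}, some of which contain sectors of genus $3$. There the surface is
\begin{equation}\label{surface}
w^2=(k-E_1)(k-\bar E_1)(k-E_2)(k-\bar E_2)(k-\alpha)(k-\bar\alpha)(k-\beta)(k-\bar\beta),
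\end{equation}
with $E_j=B_j+\ii A_j$. On compact subsets of such a sector they obtained two terms of the asymptotics, with error $\ord(t^{-1}\ln t)$ \cite{BLS22}.

Two genus $3$ sectors may be separated by a ray $\xi=\xi_0$ on which $\alpha=\beta$. The closest earlier result is \cite[Theorem 2.1]{BLS25}. It involves the number $\tilde\nu_0=\frac1{2\pi}\ln(1+rr^*)$, where $r$ is the reflection coefficient, evaluated at the merging point. For solitonless data with $|\Im\tilde\nu_0|<1/2$, it shows that $q$ is close to an elliptic wave in the zones
\begin{equation}\label{old}
\xi\ge\xi_0,\qquad|\alpha-\beta|<Ct^{-(1+|\Im\tilde\nu_0|)/2-c},\qquad c>0.
\end{equation}
On the ray itself the error is $\ord(t^{2|\Im\tilde\nu_0|-1}(\ln t)^{2|\Im\tilde\nu_0|+4})$. The case $|\Im\tilde\nu_0|\ge1/2$ is left open.

The zones \eqref{old} do not reach the range of the genus $3$ analysis. A remark in \cite[Section 1]{BLS25} extends that range to $t^{2/3}|\alpha-\beta|\to\infty$. However, the coefficient of $(k-\beta)^{3/2}$ in the $g$-function is of size $|\alpha-\beta|^{1/2}$, so the Airy parametrices require $t|\alpha-\beta|^2\to\infty$.

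\subsection{The transition zone}
We obtain a formula with error $\ord(t^{-1})$ in a sector of fixed opening,
\begin{equation}\label{S}
\D S=\{(x,t)\mid|\xi-\xi_0|\le\delta,\ t\ge t_0\}.
\end{equation}
This sector contains the ray and overlaps both genus $3$ sectors, so no intermediate regime remains. We impose no condition on $\tilde\nu_0$, and we allow solitons. We keep from \cite{BLS25} the hypothesis that the initial data equal the backgrounds outside a compact set. We also keep the requirement that $1+rr^*$ be finite at the stationary points; data violating it are not treated.

The description involves an integer $n$ which counts breathers. Integers of this kind occur at the birth of a cut in random matrix theory \cite{Ey06,BL09,BLM09} and for asymptotic solitons at the edge of a dispersive shock \cite{CG10,BM19,KM19}. In particular, Bertola and Minakov \cite{BM19} cover a transition of the modified KdV equation by several formulas with growing $n$. We take the idea of a quantized $g$-function from these works. Letting the order of the special functions depend on the spectral variable, so that the jumps are matched exactly, is a device of \cite{KKMST,Ko11}. Our change of variables is of the type used by Olver \cite{Ol75} for two coalescing turning points. What is new is a construction that treats all $|n|\le\delta t$ at once, with no loss in the error.

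\subsection{Organization of the paper}
Section~\ref{sec:main} contains the results and Section~\ref{sec:prelim} the scattering theory that we use. The $g$-function and the integer $n$ are constructed in Section~\ref{sec:transf}. Sections~\ref{sec:model} and~\ref{sec:local} deal with the global and local parametrices. The proofs are completed in Section~\ref{sec:final}. The appendix gives uniform estimates for parabolic cylinder functions.

\section{Main result}\label{sec:main}

The symmetries of \eqref{nls} allow us to take $B_2=-B_1=1$, $\phi_1=\phi$, and $\phi_2=0$ \cite[Section 2.2]{BLS21}. Let $q$ be a smooth solution such that $q(x,0)=q_{0j}(x,0)$ for $(-1)^jx>C_0$, and such that $q-q_{0j}$ is integrable near $x=(-1)^j\infty$ for each $t$. Let $a,b$ be its scattering coefficients, $f^*(k)=\overline{f(\bar k)}$, and $r=b^*/a$, so that $1+rr^*=1/(aa^*)$.

Let $\Sigma_j=[\bar E_j,E_j]$, oriented upward, and $\theta=2k^2+\xi k$. Let
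\[
\tilde w=\sqrt{(k-E_1)(k-\bar E_1)(k-E_2)(k-\bar E_2)}\sim k^2
\]
have cuts $\Sigma_1$ and $\Sigma_2$. If $(c_1k+c_0)\dd k/\tilde w$ has zero periods around both cuts, then it has no residue at infinity, so it is holomorphic and hence zero. Thus there is a unique polynomial $P=4k^3+\xi k^2+c_1k+c_0$, with real coefficients, such that $P\,\dd k/\tilde w$ has zero periods around both cuts. The genus $1$ $g$-function is
\[
\tilde g(\xi,k)=\int_{E_2}^k\frac{P\,\dd s}{\tilde w}=\theta+\tilde g_\infty+\ord(k^{-1}).
\]

\begin{assumptions*}
(a) For $\xi=\xi_0$, $P$ has zeros $\mu_0\in(-1,1)$ and $\beta_0\in\D C^+$, and $\Im\tilde g=0$ on an analytic arc in $\D C^+\setminus(\Sigma_1\cup\Sigma_2)$ going from $\mu_0$ through $\beta_0$ to infinity.

(b) The function $aa^*$ does not vanish at $\mu_0$ or at $\beta_0$.
\end{assumptions*}

Assumption (a) describes the merging configuration of \cite{BLS25}. It holds with $\xi_0=0$ whenever $A_1=A_2>1$ (Remark~\ref{rem:sym}). Let $\Lambda$ be the union of the arc and its mirror image, oriented upward. We call the data \emph{generic} if, in addition, $a\ne0$ on $\Lambda$ above $\beta_0$, $a^*\ne0$ on $\Lambda$ between $\mu_0$ and $\beta_0$, and $bb^*(\beta_0)\ne0$. Near $\beta_0$ we put
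\[
\tilde\nu(k)=-\frac{\ln a(k)+\ln a^*(k)}{2\pi},\qquad\tilde\nu_0=\tilde\nu(\beta_0).
\]
Here $\ln a$ is continued along $\Lambda$ from $\ln a(\infty)=0$, and $\ln a^*$ is any branch continued along $\Lambda$ from $\mu_0$. A change of this branch only shifts the integer $n$ below. The condition $bb^*(\beta_0)\neq0$ means that $\tilde\nu_0\notin\ii\D Z$.

\begin{theorem}\label{thm}
Under Assumptions \textup{(a)} and \textup{(b)} there exist $\delta,t_0>0$ such that
\begin{equation}\label{main}
q(x,t)=Q_0(x,t)+\frac{Q_1(x,t)}{\sqrt t}+\ord(t^{-1})\qquad\text{uniformly for }(x,t)\in\D S.
\end{equation}
The functions $Q_0$ and $Q_1$ are bounded. They are built from any admissible integer $n=n(x,t)$ \textup{(}Lemma~\ref{lem:n}\textup{)} and the points $\alpha,\beta,\mu$ determined by the system \eqref{system}.
\begin{enumerate}[\textbullet]
\item The leading term is $Q_0=2\ii\e^{2\ii G_\infty}\lim_{k\to\infty}k\,\mm_{12}$. For generic data,
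\begin{equation}\label{Q0}
Q_0=\e^{2\ii G_\infty}\bigl(A_1+A_2+\Im(\alpha-\beta)\bigr)
\frac{\Theta(\varphi_\infty+d)\,\Theta(\varphi_\infty-v-d)}{\Theta(\varphi_\infty+v+d)\,\Theta(\varphi_\infty-d)},
\end{equation}
where $\Theta$ is the theta function of the surface \eqref{surface}.
\item The coefficient of the second term is
\begin{equation}\label{Q1}
Q_1=\frac{2\ii\e^{2\ii G_\infty}}{\psi_\mu}\Bigl(p_1^\mu\e^{-2\chi_\mu}(\mm_{11})^2-p_2^\mu\e^{2\chi_\mu}(\mm_{12})^2\Bigr)\Big|_{k=\mu}.
\end{equation}
\end{enumerate}
The real constant $G_\infty$ is defined in Lemma~\ref{lem:G}. The model solution $\mm$ and the vectors $\varphi_\infty,d,v$ are defined in Section~\ref{sec:model}; for non-generic data see Section~\ref{sec:nongen}. The quantities $p_j^\mu,\psi_\mu,\chi_\mu$ are defined in Section~\ref{sec:locmu}.
\end{theorem}

Let $\tilde\mu(\xi)$ and $\tilde\beta(\xi)$ be the zeros of $P$ near $\mu_0$ and $\beta_0$. We measure the distance from the ray by
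\begin{align*}
X&=-2t\Im\tilde g(\xi,\tilde\beta)=c_*(x-\xi_0t)+\ord\bigl((x-\xi_0t)^2/t\bigr),\\
c_*&=-2\Im\partial_\xi\tilde g(\xi_0,\beta_0).
\end{align*}
We do not need $c_*\neq0$, but this holds when $A_1=A_2>1$.

\begin{comments}
\begin{enumerate}[\textbullet]
\item For generic data, Lemma~\ref{lem:n} gives
\[
n\ln\frac t{1+|n|}=X+\ord(|n|+\ln t),\qquad|\alpha-\beta|^2\asymp\frac{1+|n|}t.
\]
So $\alpha$ and $\beta$ never merge at a finite time. If $c_*\neq0$, then for fixed small $\xi-\xi_0\neq0$ and large $t$ we have $|\alpha-\beta|^2\ln|\alpha-\beta|^{-1}\asymp|\xi-\xi_0|$. This is the square root law suggested by the numerics in \cite{BLS25}, with a logarithmic correction.
\item Our $\alpha,\beta,\mu$ depend on $t$ as well as on $\xi$. This is what removes the logarithm from the error term.
\end{enumerate}
\end{comments}

Close to the ray, $Q_0$ can be written in genus $1$ terms.

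\begin{corollary}\label{cor1}
Suppose that the data are generic and that $n$ is admissible, with $|n|\le\sqrt t$. Then
\[
Q_0=\tilde Q_n+2\ii\e^{2\ii(t\tilde g_\infty+h(\infty))}\Bigl(\C B(c_+,\tilde m^{(2)})+\C B(-c_-,\tilde m^{(1)})\Bigr)+\ord\Bigl(\frac{(|n|+\ln t)^2}t\Bigr).
\]
The elliptic wave $\tilde Q_n$, the functions $h$ and $\tilde m$, the constants $c_\pm$, and the breather term $\C B$ are given explicitly in \eqref{h}--\eqref{breather}.
\end{corollary}

\begin{corollary}[Breather train]\label{cor2}
Suppose that the data are generic and $|x-\xi_0t|\le C\ln t$. Write $X/\ln t+\Im\tilde\nu_0=n+\lambda$ with $n\in\D Z$ and $|\lambda|\le1/2$. Then Corollary~\ref{cor1} applies to this $n$, we have $|c_\pm|\asymp t^{\pm\lambda-1/2}$, and
\[
q(x,t)=\tilde Q_n+\ord\bigl(t^{|\lambda|-1/2}\bigr).
\]
If $A_1=A_2>1$, $x=0$, and $\Im\tilde\nu_0\in\frac12+\D Z$, then $q-\tilde Q_n$ does not tend to zero.
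\end{corollary}

Thus the breathers sit at $X=(l+\frac12-\Im\tilde\nu_0)\ln t+\ord(1)$, $l\in\D Z$. On the ray, the hypothesis of \cite{BLS25} is the case $n=0$, $|\lambda|<1/2$. Its endpoint is the case where a breather travels along the ray.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The subscripts $\pm$ denote boundary values from the left and right, $M^{(j)}$ is the $j$th column of $M$, and $\sigma_2,\sigma_3$ are Pauli matrices. A matrix function is called \emph{symmetric} if $M=\sigma_2M^*\sigma_2$. Integrals $\oint$ are counterclockwise. We put
\[
J_\omega=\mat0{\e^{-\omega}}{\e^\omega}0,\qquad\gamma^{J_\omega}=\frac{\gamma+\gamma^{-1}}2I+\frac{\gamma-\gamma^{-1}}2J_\omega .
\]
The matrix $\gamma^{J_\omega}$ has determinant $1$. It has the jump $\ii J_\omega$ wherever $\gamma_+=\ii\gamma_-$.

Let $D_\beta,D_\mu,D_{\bar\beta}$ be the disks of radius $\epsilon$ centered at $\beta_0,\mu_0,\bar\beta_0$, and let $\C D$ be their union. We first fix $\epsilon$ small, then $\delta$ small, and then $t_0$ large. In particular, the disks of radius $3\epsilon$ are disjoint, and their closures avoid the cuts and the zeros of $aa^*$. For generic data they also avoid, near $\beta_0$, the zeros of $bb^*$. Constants are independent of $x$, $t$, $n$, and $\delta$.

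\subsection{Set-up}
We use the following properties of the Jost solutions $\Phi_j(x,t,k)$; see \cite[Sections 2.3--2.5]{BLS21} and \cite[Section 3.1]{BLS22}. They come from the Volterra equations and do not depend on the absence of zeros of $a$.

The matrix $\Phi_j$ is analytic in $\D C\setminus\Sigma_j$, is symmetric, and has determinant $1$. Its singularities at $E_j,\bar E_j$ have order at most $1/4$, and
\begin{equation}\label{jost}
\Phi_{j+}=\Phi_{j-}\,\ii J_{-\ii\phi_j}\ \text{ on }\Sigma_j,\qquad\Phi_2=\Phi_1\mat{a^*}b{-b^*}a,\qquad aa^*+bb^*=1.
\end{equation}
As $k\to\infty$ with $\Im k\ge0$, we have $a=1+\ord(k^{-1})$ and $b,b^*=\ord(k^{-1}\e^{4C_0\Im k})$. In the same limit,
\begin{equation}\label{recover}
m\coloneqq\bigl(\Phi_1^{(1)}/a,\ \Phi_2^{(2)}\bigr)\e^{\ii t\theta\sigma_3}\to I,\qquad q=2\ii\lim k\,m_{12},
\end{equation}
where the last limit is nontangential.

On $\Lambda\cap\D C^+$ the function $\tilde g(\xi_0,\cdot)$ is real, has the single nondegenerate critical point $\beta_0$, and tends to $-\infty$. So it increases from $\mu_0$ to $\beta_0$ and decreases afterwards. Hence $\tilde g''(\mu_0)<0$ and $\tilde g''(\beta_0)\e^{2\ii\psi_0}<0$, where $\psi_0$ is the argument of the tangent to $\Lambda$ at $\beta_0$. We may therefore define $\tilde\eta(\xi)$ continuously by
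\[
\e^{\tilde\eta}=\frac{\ii}{2\tilde g''(\xi,\tilde\beta)},\qquad\Im\tilde\eta(\xi_0)=2\psi_0-\frac\pi2 .
\]
On the half of $\partial D_\beta$ to the right of $\Lambda$, logarithms of functions close to $k-\beta_0$ are taken with argument close to $[\psi_0-\pi,\psi_0]$. On the right half of $\partial D_\mu$ we use the principal branch. In both cases they are continued along the circle.

\begin{remark}\label{rem:sym}
Let $A_1=A_2=A>1$. Then $\tilde w^2=(k^2+A^2-1)^2+4A^2$ and $\tilde g(0,k)=2\tilde w$. So (a) holds with $\xi_0=\mu_0=0$, $\beta_0=\ii\sqrt{A^2-1}$, and $\Lambda=\ii\D R$.

To see that $c_*\ne0$, note that $\partial_\xi\tilde g'=(k^2+c)/\tilde w$ with $c$ real, and that $\partial_\xi\tilde g$ is real at $0$ and at $E_2$. If $c\le0$, the imaginary part of $(k^2+c)\dd k/\tilde w$ has a fixed sign on $(0,\beta_0)$. If $c>0$, integrate from $\beta_0$ to $E_2$ along $k^2=1-A^2+\ii s$, $0<s<2A$. There $\tilde w$ is real, and the imaginary part equals $(1+c|k|^{-2})\Re k\,\dd s/(2\tilde w)$, which again has a fixed sign.
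\end{remark}

\section{Transformations of the RH problem}\label{sec:transf}

Until Section~\ref{sec:nongen} we assume that the data are generic.

\subsection{The $g$-function}
Let $n$ be an integer with $|n|\le\delta t$, and put
\[
s_n=\frac{|n|+\ln t}t,\qquad\C L_n=\ln\frac t{1+|n|}.
\]
On $\Lambda$ we prescribe the jump
\[
u=\ii\ln a\ \text{ above }\beta_0,\qquad u=2\pi n-\ii\ln a^*\ \text{ between }\mu_0\text{ and }\beta_0,\qquad u=u^*\ \text{ in }\D C^-.
\]
In each disk, let $u_{\rm in}$ and $u_{\rm out}$ be the analytic continuations of $u$ from the incoming and the outgoing arc. Then $(u_{\rm in}-u_{\rm out})/2\pi$ equals
\[
\nu=n+\ii\tilde\nu(k)\ \text{ in }D_\beta,\qquad\nu_\mu=\frac{\ln(1+rr^*)}{2\pi\ii}\ \text{ in }D_\mu,
\]
where the last logarithm is real on $\D R$. Note that $\e^{2\pi\ii\nu}=aa^*$. Near $\beta_0$ define
\begin{equation}\label{p}
p_1=\frac{\Gamma(1-\nu)\e^{-\ii\pi\nu}ab}{\sqrt{2\pi}},\qquad p_2=\frac{\ii\Gamma(1+\nu)\,r}{\sqrt{2\pi}},\qquad\e^f=\frac{\nu^{\nu+1/2}\e^{-\nu}}{p_2}.
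\end{equation}
The branches are analytic in $k$, with $\Im\ln\nu$ and $\Im f$ in $(-\pi,\pi]$ at $\beta_0$. Uniformly in $n$, the function $\nu$ has bounded imaginary part and stays away from $\D Z$. So Stirling's formula, together with the reflection formula when $\Re\nu<0$, gives $\Re f=\ord(1)$ for $|k-\beta_0|\le3\epsilon$. Hence $f=\ord(1)$ for $|k-\beta_0|\le2\epsilon$.

The unknowns are $(\kappa,\mu,\eta)\in\D C\times\D R\times\D C$, close to $(\beta_0,\mu_0,\tilde\eta(\xi_0))$. They determine
\begin{gather*}
2\ln\rho=\eta+\ln\nu(\kappa)-\ln t,\qquad\alpha=\kappa-2\rho,\qquad\beta=\kappa+2\rho,\\
R=\sqrt{(k-\alpha)(k-\beta)},\qquad Z=\frac{k-\kappa+R}2,\qquad\ell=\ln Z-\ln\rho,\qquad\Pi=\frac{RR^*}{\tilde w}.
\end{gather*}
Here $R\sim k$ has the cut $[\beta,\alpha]$. We have $R=k-\kappa-2\rho^2/Z$ and $\ell'=1/R$.

Let $\C C=(\Lambda\setminus\C D)\cup\partial\C D$, with the circles oriented clockwise. Define a density $U=U^*$ on $\C C$ as follows. On $\Lambda$ put $U=u'$. On the right halves of the circles put
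\begin{equation}\label{U}
U=-\ii\bigl(\tfrac12f'+\nu'\ell\bigr)\ \text{ on }\partial D_\beta,\qquad U=-\ii\bigl(\nu_\mu\ln(\sqrt t(k-\mu))\bigr)'\ \text{ on }\partial D_\mu.
\end{equation}
On the left halves, continue these expressions counterclockwise and add $u_{\rm out}'$. Set
\[
\C G=\Pi\,\bigl(4tk+x+8t\Re\kappa+\C H\bigr),\qquad\C H(k)=\frac1{2\pi\ii}\int_{\C C}\frac{U(s)}{\Pi(s)}\frac{\dd s}{s-k}.
\]
Then $\C G=\C G^*$, and $\C G_+-\C G_-=U$ on $\C C$. We impose five real equations:
\begin{equation}\label{system}
\oint_{\Sigma_1}\C G\,\dd k=\oint_{\Sigma_2}\C G\,\dd k=0,\qquad\C G(\mu)=0,\qquad\oint_{\partial D_\beta}\Bigl(\ii\C G-\frac\nu R\Bigr)\dd k=0.
\end{equation}
The first two integrals go around the cuts. The last one uses the values of $\C G$ from inside $D_\beta$.

\begin{lemma}\label{lem:system}
The system \eqref{system} has exactly one solution in a fixed neighborhood of $(\beta_0,\mu_0,\tilde\eta(\xi_0))$. It satisfies $(\kappa,\mu,\eta)=(\tilde\beta,\tilde\mu,\tilde\eta)+\ord(s_n)$. The solutions for $n$ and $n+1$ differ by $\ord(1/t)$.
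\end{lemma}

\begin{proof}
Near $\C C$, the functions $R$, $Z$, and $\Pi$ are smooth in $(\kappa,\rho^2)$, also at $\rho=0$. Moreover $\rho^2=\e^\eta\nu(\kappa)/t=\ord(s_n)$ and $\ln\rho=\ord(\ln t)$. The density $U$ is analytic near each arc of $\C C$, is $\ord(\ln t)$, and is $\ord(k^{-2})$ at infinity. At each node of $\C C$, its values on the left and right half-circles differ by $u'$. By deforming the contour we see that $\C H$ continues analytically across $\C C$ from each side. We also see that $\C H$ and its first derivatives with respect to the unknowns are $\ord(\ln t)$.

In $D_\beta$ write $\ii\C G=tRF$ with $F$ analytic. The last equation in \eqref{system} becomes
\[
\frac{2\e^\eta}{2\pi\ii}\oint\frac FZ\,\dd k+\frac1{2\pi\ii}\oint\frac{\nu(k)}{\nu(\kappa)R}\,\dd k=0.
\]
The second term equals $1+\ord(\rho^2/\nu(\kappa))=1+\ord(1/t)$ in the $C^1$ norm. Divide the first two equations by $\ii t$ and the third by $t\Pi(\mu)$. The system then takes the form $\C F=\C R_n$ with $\|\C R_n\|_{C^1}=\ord(s_n)$, where $\C F$ has the components
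\[
-\ii\oint_{\Sigma_j}\frac{P_\kappa\,\dd k}{\tilde w}\quad(j=1,2),\qquad4\mu+\xi+8\Re\kappa,\qquad1+2\ii\e^\eta\frac{P_\kappa'(\kappa)}{\tilde w(\kappa)},
\]
and $P_\kappa=(k-\kappa)(k-\bar\kappa)(4k+\xi+8\Re\kappa)$. Replacing $n$ by $n+1$ changes $\rho^2$ by $\ord(1/t)$, and it changes $f'$ and $\ln\rho$ by $\ord(1)$. Hence $\C R_{n+1}-\C R_n=\ord(1/t)$.

The map $\C F$ vanishes at $(\tilde\beta,\tilde\mu,\tilde\eta)$, and its Jacobian matrix is block triangular. The cubic $P_\kappa=4k^3+\xi k^2+\cdots$ has simple zeros, so its two lowest coefficients are local coordinates for $\kappa$. The two periods are an invertible affine function of these coefficients. The other diagonal blocks are clearly invertible. The contraction principle now gives all the assertions.
\end{proof}

From now on $(\kappa,\mu,\eta)$ is this solution. If a function $G$ is given on $\partial D_\beta$ or $\partial D_\mu$, then $\hat G$ denotes its restriction to the right half, continued analytically along the circle.

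\begin{lemma}\label{lem:G}
In $\D C\setminus(\overline{\C D}\cup\Lambda\cup\Sigma_1\cup\Sigma_2)$ the function $\C G$ has a primitive $G=G^*$ with the following properties.
\begin{enumerate}[\rm(a)]
\item We have $G_+-G_-=u$ on $\Lambda$, $G_++G_-=2\Omega$ on $\Sigma_1$, and $G_++G_-=0$ on $\Sigma_2$. As $k\to\infty$, $G-t\theta\to G_\infty$. The constants $\Omega$ and $G_\infty$ are real.
\item On $\partial D_\beta$ we have $\ii\hat G=\frac12(\omega+f)+\nu\ell+RH$. Here $H$ is analytic in $\overline{D_\beta}$, it satisfies $(k-\kappa)H=-\nu$ at $k=\alpha,\beta$, and
\begin{equation}\label{omega}
\omega=\frac1{\pi\ii}\oint_{\partial D_\beta}\Bigl(\ii\hat G-\nu\ell-\frac f2\Bigr)\frac{\dd k}R.
\end{equation}
\item On $\partial D_\mu$ we have $\ii\hat G=\nu_\mu\ln(\sqrt t(k-\mu))+\ii G_\mu$. Here $G_\mu=G_\mu^*$ is analytic in $\overline{D_\mu}$ and $G_\mu'=\C G$.
\item $G=t\tilde g(\xi,k)+\ord(ts_n(1+|k|))$.
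\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=\int_{E_2}^k\C G$ to the right of $\Lambda$ and $G=\Omega+\int_{E_1}^k\C G$ to its left. By \eqref{system} these functions are single-valued, and they have the stated boundary sums on the cuts. On each of the four arcs of $\Lambda\setminus\C D$, the difference $G_+-G_--u$ is constant. Choose $\Omega$ so that it vanishes on the arc from $D_\mu$ to $D_\beta$.

By the last equation in \eqref{system}, the function $\int_\alpha^k(\ii\C G-\nu/R)$ is single-valued in $D_\beta\setminus[\beta,\alpha]$. It has opposite boundary values on the cut and vanishes at $\alpha$ and $\beta$. So it equals $RH$ with $H$ analytic. Differentiation gives $(k-\kappa)H+R^2H'=\ii R\C G-\nu$, and this determines $H$ at $\alpha$ and $\beta$. The jump \eqref{U} now yields the representations in (b) and (c). Formula \eqref{omega} follows because $\oint H\,\dd k=0$.

After one turn around either circle, these representations of $\hat G$ increase by $u_{\rm in}-u_{\rm out}$. Hence $G_+-G_-=u$ holds on the incoming arc if and only if it holds on the outgoing arc. The function $G$ is equal to $G^*$ on the right of $\Lambda$. Since $u=u^*$, it is so on the left as well, and $G_+-G_-=u$ on all four arcs.

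At infinity, $\C G=t\theta'+c/k+\ord(|k|^{-3/2})$ and $u\to0$. Integration over a large circle shows that $c=0$, which completes (a). Finally, (d) follows by integration from Lemma~\ref{lem:system} and the bounds $\C H=\ord(\ln t)$ and $u=\ord(ts_n)$.
\end{proof}

\subsection{The choice of $n$}
Fix a constant $K$. We call $n$ \emph{admissible} at $(x,t)$ if $|n|\le\delta t$ and the constant $\omega=\omega(n)$ satisfies
\begin{equation}\label{adm}
|\Re\omega|\le\tfrac12\C L_n+K.
\end{equation}
Since $|\rho|^2\asymp\e^{-\C L_n}$, this means that $\rho\e^{\pm\omega}=\ord(1)$. From here on, constants and $t_0$ may depend on $K$.

\begin{lemma}\label{lem:n}
We have
\[
\Re\omega(n)=X-n\C L_n+\ord(ts_n),\qquad\Re\bigl(\omega(n+1)-\omega(n)\bigr)=-\C L_n+\ord(1).
\]
If $K$ is large enough, there is an admissible $n$ at every point of $\D S$. For instance, one can take an $n$ that minimizes $|\Re\omega(n)|-\frac12\C L_n$.
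\end{lemma}

\begin{proof}
If $F$ is analytic in $\overline{D_\beta}$, then
\begin{equation}\label{mean}
\frac1{2\pi\ii}\oint\frac{F\,\dd k}R=F(\kappa)+\rho^2F''(\kappa)+\ord\bigl(|\rho|^4\sup|F|\bigr).
\end{equation}
So \eqref{omega} and Lemma~\ref{lem:G}(d) give
\begin{equation}\label{omega2}
\begin{aligned}
\omega&=I_n+2\nu(\kappa)\ln\rho+\ord(1),\\
I_n&\coloneqq\frac1{\pi\ii}\oint(\ii\hat G-\nu\ln Z)\frac{\dd k}R=2\ii t\tilde g(\xi,\tilde\beta)+\ord(ts_n).
\end{aligned}
\end{equation}
Also $\Re(\nu(\kappa)\ln\rho)=\Re\nu(\kappa)\ln|\rho|+\ord(1)$ and $2\ln|\rho|=-\C L_n+\ord(1)$. The first formula follows.

Now replace $n$ by $n+1$ and use Lemma~\ref{lem:system}. Then $R$ and $Z$ change by $\ord(1/t)$ on the circle, while $\C H$ and $\hat G$ change by $\ord(1)$. So $I_n$ changes by $\ord(1)$. Furthermore, $\nu(\kappa)$ increases by $1+\ord(1/t)$ and $\ln|\rho|$ changes by $\ord(1/(1+|n|))$. This proves the second formula.

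For $n=\pm\lfloor\delta t\rfloor$ we have $|n|\C L_n\ge\frac12\delta t\ln(1/\delta)$, whereas $|X|+ts_n=\ord(\delta t)$. So if $\delta$ is small, $\Re\omega(n)$ changes sign between two consecutive integers. By the second formula, one of them satisfies \eqref{adm}.
\end{proof}

We now fix an admissible $n$.

\subsection{Opening of lenses}
Choose fixed arcs $\C Y_j$, $j=-1,0,1,2$, outside $\C D$, starting at $\beta_0+\epsilon\e^{\ii(\psi_0-\pi/4+j\pi/2)}$. The arcs $\C Y_0$ and $\C Y_1$ go to infinity along the rays $\arg k=\pi/4$ and $\arg k=3\pi/4$. The arcs $\C Y_{-1}$ and $\C Y_2$ end at $\mu_0+\epsilon\e^{\ii\pi/4}$ and $\mu_0+\epsilon\e^{3\ii\pi/4}$. By the monotonicity of $\tilde g$ on $\Lambda$ we can arrange that
\[
(-1)^j\Im\tilde g(\xi_0,k)\ge c(1+|k|^2)\quad\text{on }\C Y_j.
\]
We keep the bounded parts of the arcs so close to $\Lambda$ that the closed region $\C V_j$ between $\Lambda$ and $\C Y_j$ avoids the cuts. It should also avoid the zeros of $a$ for $j=0,1$, and those of $a^*$ for $j=-1,2$.

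In $\D C^+\setminus\C D$ define
\[
\Psi=\begin{cases}
\Phi_2\smat10{b^*/a}1=(\Phi_1^{(1)}/a,\ \Phi_2^{(2)})&\text{in }\C V_0,\\[1mm]
\Phi_1\smat1{b/a}01=(\Phi_1^{(1)},\ \Phi_2^{(2)}/a)&\text{in }\C V_1,\\[1mm]
\Phi_1\smat10{-b^*/a^*}1=(\Phi_2^{(1)}/a^*,\ \Phi_1^{(2)})&\text{in }\C V_2,\\[1mm]
\Phi_2\smat1{-b/a^*}01=(\Phi_2^{(1)},\ \Phi_1^{(2)}/a^*)&\text{in }\C V_{-1}.
\end{cases}
\]
Elsewhere put $\Psi=\Phi_1$ to the left of $\Lambda$ and $\Psi=\Phi_2$ to its right. Extend $\Psi$ symmetrically to $\D C^-$, and set
\[
\hat m=\e^{-\ii G_\infty\sigma_3}\,\Psi\,\e^{\ii G\sigma_3}.
\]
Zeros of $a$ outside the lenses produce no poles of $\hat m$. There is no jump on $\D R$. There is none on $\Lambda$ either, because $\Psi_+=\Psi_-\e^{-\ii u\sigma_3}$ there. On the cuts the jumps are
\begin{equation}\label{cuts}
\ii J_{\omega_j}\ \text{ on }\Sigma_j,\qquad\omega_1=\ii(2\Omega-\phi),\quad\omega_2=0.
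\end{equation}
On $\C Y_j$ the jump is triangular, with off-diagonal entry $\ord(\e^{C|k|}\e^{2\ii(-1)^jG})$. By Lemma~\ref{lem:G}(d), it equals
\begin{equation}\label{lens}
I+\ord\bigl(\e^{-ct(1+|k|^2)}\bigr).
\end{equation}
Finally, $\hat m\to I$ as $k\to\infty$. This follows from \eqref{recover}, since $b^*\e^{2\ii t\theta}\to0$ for $0\le\arg k\le\pi/4$ and $b\,\e^{-2\ii t\theta}\to0$ for $3\pi/4\le\arg k\le\pi$.

\section{Global parametrix}\label{sec:model}

Let $V$ be analytic, with $\det V=1$, on the annulus $\C A=\{\epsilon/2\le|k-\beta_0|\le\epsilon\}$. The \emph{model problem} for $V$ asks for a symmetric matrix $M$ such that:
\begin{enumerate}[(i)]
\item $M$ is analytic outside $\Sigma_1\cup\Sigma_2$ and the two disks of radius $\epsilon/2$ at $\beta_0,\bar\beta_0$, and $M(\infty)=I$;
\item $M$ has the jumps \eqref{cuts}, with singularities of order at most $1/4$ at the endpoints;
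\item $MV^{-1}$ extends analytically from $\C A$ to $D_\beta$.
\end{enumerate}

\begin{lemma}\label{lem:model}
The model problem has a unique solution, and $\det M=1$. Away from $E_j$ and $\bar E_j$, the solution is bounded in terms of $\sup_{\C A}\|V\|$ alone. The same holds if conditions \textup{(iii)} are imposed in finitely many fixed disjoint disks in $\D C^+\setminus(\Sigma_1\cup\Sigma_2)$.
\end{lemma}

\begin{proof}
Let $\gamma_j=((k-E_j)/(k-\bar E_j))^{1/4}$. Condition (ii) says that $M(\gamma_j^{J_{\omega_j}})^{-1}$ is analytic near $\Sigma_j$. So (ii), (iii), and the mirror image of (iii) define a holomorphic vector bundle of rank $2$ and degree $0$ on the sphere. By the Birkhoff--Grothendieck theorem \cite{Gr57}, either this bundle is trivial or it has a nonzero section vanishing at infinity.

We exclude the second case by the usual vanishing argument \cite{Zh89}. If the row $(y_1,y_2)$ is such a section, then so is $(-y_2^*,y_1^*)$. Their determinant $y_1y_1^*+y_2y_2^*$ is entire and vanishes at infinity. Hence $y_1=y_2=0$ on $\D R$, and so everywhere. Thus there is a unique normalized solution, and by uniqueness it is symmetric.

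For the bound, use the operator norm and let $\C U=\ln(\|M\|\,|\gamma_1\gamma_2|)$. The jumps \eqref{cuts} are constant and unitary, and $\C U$ is bounded above near $E_j$. So $\C U$ is subharmonic in $\D C^+$ outside the inner disks. On $\D R$ we have $M\in SU(2)$, hence $\C U=0$. Let $\C U_0$ be the maximum of $\max(\C U,0)$ on the inner circles. The harmonic measure of the inner circles is at most some $\varpi<1$ on the outer circles, so $\C U\le\varpi\C U_0$ there. The maximum principle for $MV^{-1}$ then gives
\[
\C U_0\le\varpi\C U_0+2\ln\sup\|V\|+C.
\]
This bounds $\C U_0$, and hence $\C U$.
\end{proof}

We define $\mm$ as the solution for $V=N$, where
\begin{equation}\label{N}
N=\gamma_0^{J_\omega}=\Bigl(\frac ZR\Bigr)^{1/2}\Bigl(I+\frac\rho ZJ_\omega\Bigr),\qquad\gamma_0=\Bigl(\frac{k-\alpha}{k-\beta}\Bigr)^{1/4}.
\end{equation}
By \eqref{adm}, $N$ is bounded on $\C A$. So $\mm$ is uniformly bounded on $\C D\setminus\{|k-\beta_0|<\epsilon/2\text{ or }|k-\bar\beta_0|<\epsilon/2\}$ and on the arcs $\C Y_j$. It extends into the disks, with jumps $\ii J_{\omega_j}$ on the oriented segments
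\[
\Sigma_3=[\beta,\alpha],\quad\omega_3=\omega,\qquad\qquad\Sigma_4=[\bar\alpha,\bar\beta],\quad\omega_4=-\bar\omega.
\]

We now write $\mm$ in terms of theta functions, in the standard way (compare \cite[Section 5]{BLS22}). Take a canonical homology basis $\{a_j,b_j\}$, $j=1,3,4$, on the surface \eqref{surface}. The cycle $a_j$ encircles $\Sigma_j$. The cycle $b_j$ runs from $\Sigma_2$ to $\Sigma_j$ on the upper sheet and returns on the lower sheet. Let $\varphi$ be the Abel map based at $\bar E_2$, let $\varphi_\infty=\varphi(\infty^+)$, and let $\tau$ be the period matrix. Put $\Theta(z)=\sum_{l\in\D Z^3}\e^{\pi\ii l\cdot\tau l+2\pi\ii l\cdot z}$. Modulo $\D Z^3$, the sum $\varphi_++\varphi_-$ equals $0$ on $\Sigma_2$ and equals the column of $\tau$ with index $j$ on the other cuts $\Sigma_j$.

Let $\gamma=\gamma_1\gamma_2\gamma_0/\gamma_0^*$. Then $\gamma^2$ is a meromorphic function of degree $4$ on the surface. It equals $1$ at $\infty^+$ and on a divisor $\C P$ of degree $3$. Since $A_1+A_2+\Im(\alpha-\beta)\neq0$, this divisor avoids $\infty^\pm$. It is nonspecial, because $\gamma^2$ changes sign when the sheets are exchanged. With $\C K$ the vector of Riemann constants, put
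\[
d=\varphi(\C P)+\C K,\qquad v=-\frac{(\omega_1,\omega_3,\omega_4)}{2\pi\ii},\qquad\C T(z)=\frac{\Theta(z+d+v)}{\Theta(z+d)}.
\]
By Riemann's theorem, $\Theta(\varphi(\cdot)-d)$ has the zero divisor $\C P$. Hence the row
\begin{equation}\label{row}
\tfrac12\bigl((\gamma+\gamma^{-1})\,\C T(\varphi(k)),\ (\gamma-\gamma^{-1})\,\C T(-\varphi(k))\bigr)
\end{equation}
has no poles. By the quasi-periodicity of $\Theta$ it has the four jumps $\ii J_{\omega_j}$.

Suppose that $\C T(\varphi_\infty)=0$. Then Riemann's theorem gives points $P_1,P_2$ such that $v\equiv\varphi(P_1+P_2+\infty^--\C P)$. So there is a multiplicative function with this divisor and with the same multipliers as $\C T(-\varphi(\cdot))$. Using it in \eqref{row} gives a nonzero row vanishing at infinity, which was excluded above. Therefore $\C T(\varphi_\infty)\neq0$, and \eqref{row} divided by $\C T(\varphi_\infty)$ is the first row of $\mm$. Expanding at infinity, we see that the two expressions for $Q_0$ in Theorem~\ref{thm} agree.

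\section{Local parametrices}\label{sec:local}

We use the solutions $y_j$, the matrices $Y_j$ and $W$, and the phase $\vartheta$ of the appendix. Their parameters will be functions of $k$.

\subsection{Local model near $\beta$}\label{sec:locbeta}
Put $\Xi(k)=\ell(k)-(k-\kappa)R(k)/(4\rho^2)$, so that $\Xi'=-R/(2\rho^2)$.

\begin{lemma}\label{lem:z}
There is a function $z=k+R^2y$, with $y$ analytic in $\overline{D_\beta}$ and bounded independently of $\epsilon$, such that $\nu(k)\,\Xi(z(k))=\nu\ell+RH$ on $\partial D_\beta$.
\end{lemma}

\begin{proof}
We have $R(k+sR^2y)^2=R^2(1+2sy(k-\kappa)+s^2y^2R^2)$. So integrating $\Xi'$ from $k$ to $z$ turns the required identity into
\begin{equation}\label{y}
y\int_0^1\sqrt{1+2sy(k-\kappa)+s^2y^2R^2}\,\dd s=\psi,\qquad\psi\coloneqq-\frac1{R^2}\Bigl(\frac{2\rho^2H}\nu+\frac{k-\kappa}2\Bigr).
\end{equation}
At $\alpha$ and $\beta$ we have $(k-\kappa)^2=4\rho^2$. By Lemma~\ref{lem:G}(b), the bracket vanishes there, and $\psi$ is analytic in $\overline{D_\beta}$.

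On $\partial D_\beta$, Lemma~\ref{lem:G} and \eqref{omega2} give $RH=\ii t(\tilde g(\xi,k)-\tilde g(\xi,\tilde\beta))+\ord(ts_n)$. Hence, on this circle,
\[
-\frac{2\rho^2H}\nu=\frac{\nu(\beta_0)}{\nu(k)}\,\frac{\tilde g(\xi_0,k)-\tilde g(\xi_0,\beta_0)}{\tilde g''(\xi_0,\beta_0)(k-\beta_0)}+\mathrm o(1)=\frac{k-\beta_0}2+\ord(\epsilon^2)+\mathrm o(1).
\]
Here the constant in $\ord(\epsilon^2)$ is independent of $\epsilon$, and $\mathrm o(1)\to0$ as $\delta\to0$ and $t_0\to\infty$. By the maximum principle, $|\psi|\le C_1$ in $D_\beta$ with $C_1$ independent of $\epsilon$. For small $\epsilon$, dividing \eqref{y} by the integral gives a contraction on the analytic functions $y$ with $|y|\le2C_1$.
\end{proof}

Define analytic functions in $D_\beta$ by
\[
\zeta=\frac{\sqrt{\nu(k)}}\rho\,(z(k)-\kappa),\qquad\chi=\tfrac12(\omega+f-\nu\ln\nu+\nu).
\]
On $\partial D_\beta$ we have $\zeta=\sqrt t\,\e^{-\tilde\eta(\xi_0)/2}(k-\beta_0)(1+\ord(\epsilon))$. So $\arg\zeta=j\pi/2+\ord(\epsilon)$ at the starting point of $\C Y_j$. For small $\delta$, Lemma~\ref{lem:weber} applies on the circle.

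We use the parameters $p_1,p_2$ of \eqref{p}. By \eqref{params} they correspond to $\varsigma_0=r$ and $\varsigma_1=ab$, and indeed $\varsigma_0\varsigma_1=bb^*=1-\e^{2\pi\ii\nu}$. The functions $S,T,\vartheta$ of the appendix become
\[
S=\frac{\sqrt\nu}\rho R(z),\qquad T=\frac{\sqrt\nu}\rho Z(z),\qquad\vartheta=\nu\,\Xi(z)+\frac\nu2(\ln\nu-1).
\]
Lemmas~\ref{lem:G}(b) and~\ref{lem:z}, together with \eqref{p}, now give the exact relations
\begin{equation}\label{exact}
\ii\hat G=\vartheta+\chi,\qquad p_1\e^{-2\chi}=\sqrt\nu\,\e^{-\omega},\qquad p_2\e^{2\chi}=\sqrt\nu\,\e^\omega.
\end{equation}
Consequently $\tilde W\coloneqq\e^{-\chi\sigma_3}W\e^{\chi\sigma_3}$ equals $N(z(k))$. The function
\[
\frac{\gamma_0(z)}{\gamma_0(k)}=\Bigl(\frac{1+(k-\beta)y}{1+(k-\alpha)y}\Bigr)^{1/4}
\]
is analytic and nonzero in $D_\beta$. So $\tilde WN^{-1}$ and $\tilde W(\mm)^{-1}$ are analytic in $D_\beta$.

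Consider the columns
\[
\Psi_{-1}=\Phi_2^{(1)},\quad\Psi_0=\Phi_2^{(2)},\quad\Psi_1=\Phi_1^{(1)}/a,\quad\Psi_2=a\Phi_1^{(2)},\quad\Psi_3=\e^{-2\pi\ii\nu}\Psi_{-1}.
\]
By \eqref{jost} they satisfy the same linear relations \eqref{stokes} as the $y_j$. So the matrix $E_\beta=(\Psi_{-1},\Psi_0)Y_{-1}^{-1}$, which is analytic in $D_\beta$, maps each $y_j$ to $\Psi_j$.

The lens boundaries divide the circle into four arcs. Comparing with the definition of $\Psi$, we find that on the arc where $\arg\zeta$ runs from about $j\pi/2$ to about $(j+1)\pi/2$,
\begin{equation}\label{arc}
\Psi\e^{\ii G\sigma_3}=E_\beta Y_j\e^{\ii\hat G\sigma_3},\qquad j=-1,0,1,2.
\end{equation}
We have $|\zeta|\asymp\sqrt t$ on the circle. By \eqref{exact} and \eqref{adm}, both $p_1\e^{-2\chi}\zeta^{-3}$ and $p_2\e^{2\chi}\zeta^{-3}$ are $\ord(|\rho\e^{\pm\omega}|/t)=\ord(1/t)$. So Lemma~\ref{lem:weber} yields
\begin{equation}\label{matchbeta}
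\Psi\e^{\ii G\sigma_3}=E_\beta\e^{\chi\sigma_3}\tilde W\bigl(I+\ord(t^{-1})\bigr)\quad\text{on }\partial D_\beta.
\end{equation}

\subsection{Local model near $\mu$}\label{sec:locmu}
We have $G_\mu'(\mu)=0$, and $G_\mu'/t$ is uniformly close to $\tilde g'(\xi_0,\cdot)$ in $D_\mu$. So we can define an analytic function $\zeta$ by
\[
\zeta^2=-4\ii\bigl(G_\mu(k)-G_\mu(\mu)\bigr),\qquad\frac{\zeta'(\mu)}{\sqrt t}=\psi_\mu\coloneqq\e^{\ii\pi/4}\sqrt{-2G_\mu''(\mu)/t}.
\]
Put
\begin{gather*}
\chi_\mu=\ii G_\mu(\mu)-\nu_\mu\ln\frac\zeta{\sqrt t(k-\mu)},\\
p_1^\mu=\frac{\Gamma(1-\nu_\mu)\e^{-\ii\pi\nu_\mu}r^*}{\sqrt{2\pi}},\qquad p_2^\mu=-\frac{\ii\Gamma(1+\nu_\mu)\,r}{\sqrt{2\pi}}.
\end{gather*}
These parameters correspond to $\varsigma_0=-r$ and $\varsigma_1=r^*$, and they are analytic even where $rr^*=0$. The functions $\e^{\pm\chi_\mu}$ are bounded. By Lemma~\ref{lem:G}(c), $\ii\hat G=-\zeta^2/4+\nu_\mu\ln\zeta+\chi_\mu=\vartheta+\chi_\mu+\ord(1/t)$ on $\partial D_\mu$. The columns
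\[
\Psi_{-1}=\Phi_1^{(1)}/a,\quad\Psi_0=\Phi_2^{(2)},\quad\Psi_1=\Phi_2^{(1)},\quad\Psi_2=\Phi_1^{(2)}/a^*,\quad\Psi_3=a^*\Phi_1^{(1)}
\]
satisfy \eqref{stokes}. Hence \eqref{arc} holds with the analytic matrix $E_\mu=(\Psi_{-1},\Psi_0)Y_{-1}^{-1}$. Expanding $W$, we obtain on $\partial D_\mu$
\begin{equation}\label{matchmu}
\Psi\e^{\ii G\sigma_3}=E_\mu\e^{\chi_\mu\sigma_3}\Bigl(I+\frac{T_\mu}\zeta+\ord(t^{-1})\Bigr),\qquad T_\mu=\mat0{p_1^\mu\e^{-2\chi_\mu}}{p_2^\mu\e^{2\chi_\mu}}0.
\end{equation}

\section{Final steps}\label{sec:final}

\subsection{Asymptotics of $q$}\label{sec:q}
Define
\[
\md=\begin{cases}
\hat m\,(\mm)^{-1}&\text{outside }\C D,\\
\e^{-\ii G_\infty\sigma_3}E_\beta\e^{\chi\sigma_3}\tilde W(\mm)^{-1}&\text{in }D_\beta,\\
\e^{-\ii G_\infty\sigma_3}E_\mu\e^{\chi_\mu\sigma_3}(\mm)^{-1}&\text{in }D_\mu,
\end{cases}
\]
and define it in $D_{\bar\beta}$ by symmetry. This function has no jumps on $\Sigma_1\cup\Sigma_2$. Its singularities at the endpoints have order at most $1/2$ and are therefore removable. It tends to $I$ at infinity. Its jump contour $\Sigma^{\rm dif}$ consists of $\partial\C D$, the arcs $\C Y_j$, and their mirror images, and it does not depend on $(x,t)$.

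Write the jump as $I+\hat w$. By Lemma~\ref{lem:model}, \eqref{lens}, \eqref{matchbeta}, and \eqref{matchmu}, we have
\[
\hat w=\frac{\mm T_\mu(\mm)^{-1}}\zeta+\ord(t^{-1})\quad\text{on }\partial D_\mu,
\]
while $\hat w=\ord(t^{-1})$ in $L^1\cap L^\infty$ on the rest of the contour. By Liouville's theorem, $\md-I$ is the Cauchy integral of $\md_-\hat w$. The Cauchy operator is bounded on $L^2(\Sigma^{\rm dif})$, so $\|\md_--I\|_{L^2}=\ord(t^{-1/2})$ for large $t$. Since $\partial D_\mu$ is oriented clockwise, the residue theorem gives
\begin{align*}
\lim_{k\to\infty}k(\md-I)&=-\frac1{2\pi\ii}\int_{\Sigma^{\rm dif}}\hat w\,\dd k+\ord(t^{-1})\\
&=\frac{\mm T_\mu(\mm)^{-1}}{\sqrt t\,\psi_\mu}\bigg|_{k=\mu}+\ord(t^{-1}).
\end{align*}
Letting $k\to\infty$ along a ray inside $\C V_0$ and using \eqref{recover}, we get
\[
q=2\ii\e^{2\ii G_\infty}\lim k\,(\md\mm)_{12}.
\]
This proves Theorem~\ref{thm} for generic data.

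\subsection{Non-generic data}\label{sec:nongen}
For non-generic data the model problem acquires poles. The next lemma shows that they do no harm, however large their residues are.

\begin{lemma}\label{lem:pole}
Let $B$ be analytic for $0<|y|\le1$, with $\det B=1$ and a pole of order at most $l$ at $0$. Then $B=EB_0$, where $E$ is analytic for $|y|\le1$, $\det E=1$, and $\|B_0\|\le2^l$ for $\frac12\le|y|\le1$.
\end{lemma}

\begin{proof}
The matrix $B_1=y^lB$ is analytic, with determinant $y^{2l}$. If $l>0$, choose an orthogonal projection $P_1$ of rank one with $B_1(0)P_1=0$. Then $B_1(I-P_1+P_1/y)$ is analytic, with determinant $y^{2l-1}$. After $2l$ such steps we obtain $B_0=y^{-l}\prod_i(I-P_i+yP_i)$.
\end{proof}

In condition (iii) of the model problem, $V=B\tilde V$ may be replaced by $B_0\tilde V$. So the bound of Lemma~\ref{lem:model} depends only on $l$ and $\sup\|\tilde V\|$. Three modifications cover all the data allowed by Assumption (b).

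\emph{Zeros on $\Lambda$.} There are finitely many zeros of $a$ on $\Lambda$ above $\beta_0$, and of $a^*$ between $\mu_0$ and $\beta_0$. Indent $\Lambda$ inside the lenses so that these zeros lie in the interior of $\C V_0$ or $\C V_{-1}$, and continue the logarithms along the indented curve. Near such a zero,
\[
\Psi\e^{\ii G\sigma_3}=\Phi_2\e^{\ii G\sigma_3}B,\qquad B=\mat10{r\e^{2\ii G}}1\quad\text{or}\quad B=\mat1{-r^*\e^{-2\ii G}}01.
\]
We require in addition that $\mm B^{-1}$ be analytic in a small fixed disk around the zero. Then $\md$ has no pole there, and $\mm$ remains bounded on $\Sigma^{\rm dif}$ and in $D_\mu$.

\emph{The case $\nu(\beta_0)\in\D Z\setminus\{0\}$.} The function $b$ is not identically zero, because $\Phi_1$ and $\Phi_2$ have different branch points. So we may assume that $\beta_0$ is the only zero of $bb^*$ in $|k-\beta_0|\le3\epsilon$. Since $p_1p_2=\nu\neq0$, the function $p_2$ has a finite order $l$ at $\beta_0$. If $\nu(\beta_0)>0$, then $l$ is the order of $b^*$. If $\nu(\beta_0)<0$, then $-l$ is the order of $b$.

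In the definition \eqref{p} of $f$, replace $p_2$ by $(k-\beta_0)^{-l}p_2$. Stirling's formula bounds $\Re f$ on the circle $|k-\beta_0|=3\epsilon$, and hence inside it. So Section~\ref{sec:transf} and Lemma~\ref{lem:z} are unchanged. In \eqref{exact}, the factors $\e^{\pm\omega}$ are multiplied by $(k-\beta_0)^{\pm l}$. Therefore $\tilde W$ is still bounded on $\C A$, and \eqref{matchbeta} still holds. The matrix $B=Y_{-1}^{-1}\e^{\chi\sigma_3}$ now has a pole of order at most $|l|$ at $\beta_0$. We define $\mm$ by the model problem with $V=B\tilde W$. Since $E_\beta\e^{\chi\sigma_3}=\Phi_2B$, the function $\md$ is analytic in $D_\beta$.

\emph{The case $\nu(\beta_0)=0$.} This occurs for at most one $n$, and we treat $D_\beta$ as we treated $D_\mu$. Put $R=Z=k-\kappa$, $f=0$, and $\ell=\ln(\sqrt t(k-\kappa))$. On the right half of $\partial D_\beta$ take $U=-\ii(\nu\ell)'$. Omit $\eta$ and the last equation in \eqref{system}. Then Lemma~\ref{lem:G}(b) is replaced by
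\[
\ii\hat G=\frac\omega2+\nu\ell-\frac{\zeta^2}4,\qquad\zeta^2=-4\ii\int_\kappa^k\C G,\qquad\zeta\approx\sqrt t\,\e^{-\tilde\eta/2}(k-\kappa),
\]
and \eqref{omega} is unchanged. The density $U$ differs by $\ord(1)$ from the densities for $n\pm1$, for which $\rho^2=\ord(1/t)$. So Lemmas~\ref{lem:system} and~\ref{lem:n} hold with the same proofs, with $-\ln t$ in place of $2\ln\rho$.

The functions $p_1,p_2$ are now analytic and bounded. With $\chi=\omega/2-\nu\ln(\zeta/(\sqrt t(k-\kappa)))$ we have $\ii\hat G=\vartheta+\chi+\ord(1/t)$. By \eqref{adm}, $\e^{\pm2\chi}=\ord(\sqrt t)$. Hence $\tilde W$ is bounded on $\C A$ and \eqref{matchbeta} holds. We take $V=\tilde W$.

In all three cases Section~\ref{sec:q} applies as written. The proof of Theorem~\ref{thm} is complete.

\subsection{Reduction to genus $1$}
The data are again generic. Deform $\Lambda$ inside the disks into a symmetric curve $\tilde\Lambda$ through $\tilde\mu$ and $\tilde\beta$, and let $u$ switch its branches at these points and at the conjugate of $\tilde\beta$. Put
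\begin{equation}\label{h}
h(k)=\frac{\tilde w(k)}{2\pi\ii}\biggl(\int_{\tilde\Lambda}\frac{u(s)\,\dd s}{\tilde w(s)(s-k)}+\int_{\Sigma_1}\frac{2\Omega_h\,\dd s}{\tilde w_+(s)(s-k)}\biggr),
\end{equation}
where the real constant $\Omega_h$ is chosen to make $h(\infty)$ finite. The function $h_\beta=\hat h+\ii\nu\ln(k-\tilde\beta)$ extends analytically to $D_\beta$, and it is $\ord(1+|n|)$.

Let $\tilde m$ solve the model problem with $V=I$ and with $\Omega$ replaced by $t\tilde g(\xi,E_1)+\Omega_h$. It is given by the genus $1$ version of \eqref{row}. Define
\begin{gather}
\tilde Q_n=2\ii\e^{2\ii(t\tilde g_\infty+h(\infty))}\lim_{k\to\infty}k\,\tilde m_{12},\\
c_+=p_2\,\e^{2\ii(t\tilde g+h_\beta)}\bigl(t\e^{-\tilde\eta}\bigr)^{-\nu-1/2},\qquad c_-=p_1\,\e^{-2\ii(t\tilde g+h_\beta)}\bigl(t\e^{-\tilde\eta}\bigr)^{\nu-1/2}.\label{cpm}
\end{gather}
In \eqref{cpm} all functions are evaluated at $k=\tilde\beta$, and $\ln(t\e^{-\tilde\eta})=\ln t-\tilde\eta$. For a column $y(k)=(y_1,y_2)^{\mathsf T}$, evaluated together with its derivative at $\tilde\beta$, put
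\begin{equation}\label{breather}
\begin{gathered}
\C B(c,y)=\frac{2e_2y_1\bar y_2-\bar e_1y_1^2-e_1\bar y_2^{\,2}}{|e_1|^2+|e_2|^2},\\
e_1=\frac1c-y_2y_1'+y_1y_2',\qquad e_2=\frac{|y_1|^2+|y_2|^2}{2\ii\Im\tilde\beta}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $\varepsilon_n=ts_n^2$. Then $s_n\le\varepsilon_n\le C$. The function $\Delta=G-t\tilde g-h$ is bounded outside $\C D$ and has no jump on $\Lambda$. Its boundary sums are constant on $\Sigma_1$ and zero on $\Sigma_2$.

Near $\partial D_\beta$, the function $\ii\Delta$ differs from a function analytic in the disk by
\[
\nu\ln\frac Z{k-\tilde\beta}-\frac{2\rho^2H}Z.
\]
The first term is $\ord(\varepsilon_n)$. For the second, note that $H=\ord(t)$ and that $H(\alpha)+H(\beta)=\ord(1)$ by Lemma~\ref{lem:G}(b). So $H(\kappa)=\ord(1+t|\rho|^2)$, and $\rho^2H/Z$ is analytic in the disk up to $\ord(\varepsilon_n)$. Near $\partial D_\mu$ the corresponding remainder is $\nu_\mu\ln\frac{k-\mu}{k-\tilde\mu}=\ord(s_n)$. By Liouville's theorem, $\Delta$ is given by a formula like \eqref{h}, with these remainders integrated over $\partial\C D$. Hence $\Delta=\ord(\varepsilon_n)$. In particular, up to $\ord(\varepsilon_n)$ we have $G_\infty=t\tilde g_\infty+h(\infty)$ and $\Omega=t\tilde g(\xi,E_1)+\Omega_h$.

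Insert $\ii\hat G=\ii t\tilde g+\ii h_\beta+\nu\ln Z+\ord(\varepsilon_n)$ into \eqref{omega} and apply \eqref{mean}. Using $2\ii t\rho^2\tilde g''(\kappa)=-\nu(\kappa)+\ord(\varepsilon_n)$, we get
\[
\omega=\bigl(2\ii(t\tilde g+h_\beta)-\nu+2\nu\ln\rho-f\bigr)\big|_{k=\kappa}+\ord(\varepsilon_n).
\]
Replacing $(\kappa,\eta)$ by $(\tilde\beta,\tilde\eta)$ costs $\ord(\varepsilon_n)$, since $\tilde g'(\tilde\beta)=0$. The definitions of $\rho$ and $f$ then give
\begin{equation}\label{cc}
\rho\e^{\pm\omega}=c_\pm\e^{\ord(\varepsilon_n)},\qquad c_+c_-=\ord(s_n).
\end{equation}
Admissibility has not been used so far. It now shows that $c_\pm$ are bounded. By \eqref{N},
\[
N=\mat10{c_+/(k-\tilde\beta)}1\mat1{c_-/(k-\tilde\beta)}01+\ord(\varepsilon_n)\quad\text{on }\C A.
\]

Let $\C Q(c_+,c_-)=\lim kM_{12}$, where $M$ solves the model problem for this product and for $\Omega=t\tilde g(\xi,E_1)+\Omega_h$. Model solutions depend smoothly on $V$ and $\Omega$, with uniformly bounded derivatives. Indeed, by Lemma~\ref{lem:model} the quotient of two solutions with nearby data solves a small-norm problem on fixed loops, and this problem is solved by a Neumann series. Hence
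\[
\lim k\,\mm_{12}=\C Q(c_+,0)+\C Q(0,c_-)-\C Q(0,0)+\ord(|c_+c_-|+\varepsilon_n).
\]

For $c_-=0$, put $y=\tilde m^{(2)}$ and $c=c_+$. The solution has the form
\[
M=\biggl(I+\frac{A}{k-\tilde\beta}+\frac{\sigma_2\bar A\sigma_2}{k-\overline{\tilde\beta}}\biggr)\tilde m,\qquad A=\begin{pmatrix}z_1\\z_2\end{pmatrix}\bigl(y_2(\tilde\beta),\,-y_1(\tilde\beta)\bigr).
\]
The condition $\operatorname{Res}_{\tilde\beta}M^{(1)}=cM^{(2)}(\tilde\beta)$ reads
\[
e_1z_1+e_2\bar z_2=y_1,\qquad e_1z_2-e_2\bar z_1=y_2.
\]
Solving it gives $\C Q(c_+,0)-\C Q(0,0)=-z_1y_1-\bar z_2\bar y_2=\C B(c_+,\tilde m^{(2)})$. For $c_+=0$, the same computation applies with $y=\tilde m^{(1)}$ and $c=-c_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Here $n$ is bounded and $\tilde\beta-\beta_0=\ord(t^{-1}\ln t)$. So \eqref{cpm} gives
\[
|c_\pm|\asymp\e^{\pm X}t^{\mp(n-\Im\tilde\nu_0)-1/2}=t^{\pm\lambda-1/2}.
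\]
By \eqref{cc}, $n$ is admissible for a suitable $K$. The estimate of $q-\tilde Q_n$ follows because $\C B(c,y)=\ord(|c|)$.

In the last situation of the corollary, $\tilde g=2\tilde w$, so $\tilde m$ does not depend on $t$. One of the numbers $c_\pm$ tends to zero. The other has constant modulus and winds around the origin infinitely often, since $\tilde g(\beta_0)=-4A_1\neq0$. Thus $e_1$ runs through a circle. The numerator in \eqref{breather} is a nonconstant real-affine function of $e_1$, so it cannot vanish on a whole circle. Hence the breather term does not tend to zero.
\end{proof}

\appendix
\section{An exactly solvable system}

Let $p_1,p_2\in\D C$ and $\nu=p_1p_2$. For $j\in\D Z$ put $\zeta_j=\ii^{-j}\zeta$ and
\[
y_j=\e^{\frac{\ii j\pi\nu}2}\begin{pmatrix}\ii^{-j}p_1D_{\nu-1}(\zeta_j)\\D_\nu(\zeta_j)\end{pmatrix}\ (j\text{ even}),\qquad y_j=\e^{-\frac{\ii j\pi\nu}2}\begin{pmatrix}D_{-\nu}(\zeta_j)\\\ii^{-j}p_2D_{-\nu-1}(\zeta_j)\end{pmatrix}\ (j\text{ odd}),
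\]
where $D_\nu$ is the parabolic cylinder function. The $y_j$ are entire in $(\zeta,p_1,p_2)$. The recurrence and connection formulas for $D_\nu$ \cite[Sections 12.2 and 12.8]{NIST} show that they solve
\[
y'=\mat{\zeta/2}{-p_1}{p_2}{-\zeta/2}y
\]
and satisfy
\begin{equation}\label{stokes}
y_1=y_{-1}+\varsigma_0y_0,\qquad y_2=y_0-\varsigma_1y_1,\qquad y_3=\e^{-2\pi\ii\nu}y_{-1},
\end{equation}
where
\begin{equation}\label{params}
\varsigma_0=-\frac{\ii\sqrt{2\pi}\,p_2}{\Gamma(1+\nu)},\qquad\varsigma_1=\frac{\sqrt{2\pi}\,\e^{\ii\pi\nu}p_1}{\Gamma(1-\nu)}.
\end{equation}
Conversely, let $\varsigma_0\varsigma_1=1-\e^{2\pi\ii\nu}$ with $\nu\notin\D Z\setminus\{0\}$. Then the numbers $p_1,p_2$ defined by \eqref{params} satisfy $p_1p_2=\nu$, by the reflection formula.

Let $Y_j$ be the matrix with columns $y_j$ and $y_{j+1}$, the one of odd index coming first. Its determinant is $1$. Put $S=\sqrt{\zeta^2-4\nu}\sim\zeta$, $T=(\zeta+S)/2$, and
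\[
W=\Bigl(\frac TS\Bigr)^{1/2}\mat1{p_1/T}{p_2/T}1,\qquad\vartheta=-\frac{\zeta S}4+\nu\ln T-\frac\nu2.
\]
Here $\ln T-\ln\zeta\to0$ as $\zeta\to\infty$. For bounded $\nu$ we have $\vartheta=-\zeta^2/4+\nu\ln\zeta+\ord(\zeta^{-2})$.

\begin{lemma}\label{lem:weber}
There is an absolute constant $K_1$ such that, if $|\zeta|^2\ge K_1(1+|\nu|)$ and $-\frac\pi8\le\arg\zeta-\frac{j\pi}2\le\frac{5\pi}8$, then
\[
Y_j=W\mat{1+\ord(\zeta^{-2})}{\ord(p_1\zeta^{-3})}{\ord(p_2\zeta^{-3})}{1+\ord(\zeta^{-2})}\e^{-\vartheta\sigma_3},
\]
with absolute implied constants.
\end{lemma}

\begin{proof}
It suffices to estimate $y_j$ for $|\arg\zeta-j\pi/2|\le5\pi/8$. The matrix $W$ diagonalizes the coefficient matrix of the system, with eigenvalues $\pm S/2$. Also $\vartheta'=-S/2$ and $W^{-1}W'=-S^{-2}\smat0{p_1}{p_2}0$. Write
\[
y_j=\e^\vartheta W\begin{pmatrix}p_1v_1\\v_2\end{pmatrix}\ (j\text{ even}),\qquad y_j=\e^{-\vartheta}W\begin{pmatrix}v_2\\p_2v_1\end{pmatrix}\ (j\text{ odd}).
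\]
By continuity we may assume $p_1p_2\neq0$. Then
\[
v_1'=(-1)^jSv_1+S^{-2}v_2,\qquad v_2'=\nu S^{-2}v_1.
\]

Integrate from $\zeta$ to infinity along the path $z$ given by
\[
z^2=\zeta^2+(-1)^js\,\e^{\ii\psi},\qquad s\ge0,\qquad\psi=\tfrac35\bigl(\arg\zeta-\tfrac{j\pi}2\bigr).
\]
The angle between $\zeta^2$ and $(-1)^j\e^{\ii\psi}$ is at most $7\pi/8$, so $|z|^2\asymp|\zeta|^2+s$ on the path. Since $|\psi|\le3\pi/8$, for large $K_1$ we have
\[
\Re\bigl((-1)^jS\,\dd z\bigr)=\tfrac12\Re\bigl(\e^{\ii\psi}\sqrt{1-4\nu/z^2}\bigr)\dd s\ge c\,\dd s.
\]
For fixed parameters, the asymptotics $D_a(z)\sim z^a\e^{-z^2/4}$, $|\arg z|\le\pi/2$ \cite[Section 12.9]{NIST}, show that $v_2\to1$ and that $v_1$ stays bounded at the far end of the path. Let $\Upsilon<\infty$ be the supremum of $|v_2|$ on the path. Integrating the first equation from infinity gives $|v_1|\le C\Upsilon(|\zeta|^2+s)^{-3/2}$. The second equation then gives
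\[
|v_2-1|\le C|\nu|\Upsilon\int_0^\infty\frac{\dd s}{(|\zeta|^2+s)^3}\le\frac{C|\nu|\Upsilon}{|\zeta|^4}.
\]
For large $K_1$ this forces $\Upsilon\le2$. Hence $v_1=\ord(\zeta^{-3})$ and $v_2=1+\ord(\zeta^{-2})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL09} M. Bertola and S. Y. Lee, \emph{First colonization of a spectral outpost in random matrix theory}, Constr. Approx. \textbf{30} (2009), 225--263.
\bibitem{BLM09} M. Bertola, S. Y. Lee, and M. Y. Mo, \emph{Mesoscopic colonization in a spectral band}, J. Phys. A \textbf{42} (2009), 415204.
\bibitem{BM19} M. Bertola and A. Minakov, \emph{Laguerre polynomials and transitional asymptotics of the modified Korteweg--de Vries equation for step-like initial data}, Anal. Math. Phys. \textbf{9} (2019); arXiv:1711.02362.
\bibitem{BLS21} A. Boutet de Monvel, J. Lenells, and D. Shepelsky, \emph{The focusing NLS equation with step-like oscillating background: scenarios of long-time asymptotics}, Commun. Math. Phys. \textbf{383} (2021), 893--952.
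\bibitem{BLS22} A. Boutet de Monvel, J. Lenells, and D. Shepelsky, \emph{The focusing NLS equation with step-like oscillating background: the genus 3 sector}, Commun. Math. Phys. \textbf{390} (2022); arXiv:2005.02822.
\bibitem{BLS25} A. Boutet de Monvel, J. Lenells, and D. Shepelsky, \emph{The focusing NLS equation with step-like oscillating background: asymptotics in a transition zone}, J. Differential Equations \textbf{429} (2025), 747--801; arXiv:2006.01137.
\bibitem{BV07} R. Buckingham and S. Venakides, \emph{Long-time asymptotics of the nonlinear Schr\"odinger equation shock problem}, Comm. Pure Appl. Math. \textbf{60} (2007), 1349--1414.
\bibitem{CG10} T. Claeys and T. Grava, \emph{Solitonic asymptotics for the Korteweg--de Vries equation in the small dispersion limit}, SIAM J. Math. Anal. \textbf{42} (2010), 2132--2154.
\bibitem{DVZ97} P. Deift, S. Venakides, and X. Zhou, \emph{New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems}, Internat. Math. Res. Notices (1997), no. 6, 286--299.
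\bibitem{DZ93} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. (2) \textbf{137} (1993), 295--368.
\bibitem{Ey06} B. Eynard, \emph{Universal distribution of random matrix eigenvalues near the ``birth of a cut'' transition}, J. Stat. Mech. (2006), P07005.
\bibitem{Gr57} A. Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.
\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, \emph{Riemann--Hilbert approach to a generalized sine kernel and applications}, Commun. Math. Phys. \textbf{291} (2009); arXiv:0805.4586.
\bibitem{KM19} V. Kotlyarov and A. Minakov, \emph{Dispersive shock wave, generalized Laguerre polynomials and asymptotic solitons of the focusing nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{60} (2019); arXiv:1905.02493.
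\bibitem{Ko11} K. K. Kozlowski, \emph{Riemann--Hilbert approach to the time-dependent generalized sine kernel}, Adv. Theor. Math. Phys. \textbf{15} (2011); arXiv:1011.5897.
\bibitem{Ol75} F. W. J. Olver, \emph{Second-order linear differential equations with two turning points}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 137--174.
\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Zh89} X. Zhou, \emph{The Riemann--Hilbert problem and inverse scattering}, SIAM J. Math. Anal. \textbf{20} (1989), 966--986.
\end{thebibliography}
\end{document}
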